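# The Smallest Universal Spinor Bundle and Blow-up for Dirac-Maxwell Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Nowaczyk showed that all metric spinor bundles of a spin manifold, with their connections, are pullbacks of one natural bundle over the $1$-jets of metrics. We construct such a bundle over a strictly smaller base and prove that, in every dimension $m\ge3$ and every signature, no smaller base is possible. For $m=4$ the fibre dimension drops from $50$ to $29$. We also give an explicit solution of a neutral massless Dirac-Maxwell system on Minkowski space that blows up in finite time. Hence the small data theorem behind their result on Cauchy-maximality fails for large data.

**Keywords.** spin geometry, natural bundles, invariant connections, Dirac-Maxwell equation, blow-up

**Mathematics Subject Classification.** 53C27, 58A32, 35Q41, 35B44

## 1. Introduction

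A spinor field can only be defined after a metric has been chosen, which is an obstacle whenever the metric is itself an unknown. Let $M$ be a spin manifold of dimension $m=r+s$, and let $\pi^{r,s}:\mathrm S_{r,s}M\to M$ be the bundle of metrics of signature $(r,s)$. The first main theorem of Müller and Nowaczyk [MN] provides a natural bundle over the jet space $J^1\pi^{r,s}$, equipped with a metric, a connection and a Clifford multiplication. Its pullback along $j^1g$ is the spinor bundle $\Sigma^gM$ with all of its structure. They also show that $M$ itself cannot serve as the base. This leaves open how large the base has to be.

We call any natural construction with this pullback property a *model*, and the fibre dimension of its base over $M$ its *dimension* (Definition 2.1). The model of [MN] has dimension $m(m+1)^2/2$. Put
$$d_m:=\frac{m(m+1)}2-1+\frac{m(m^2-1)}3 .$$

**Main Theorem 1 (the smallest universal spinor bundle, cf. Theorems 2.3, 2.6 and 2.7).** Let $m\ge3$ and let the signature be arbitrary.

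1. There is a model of dimension $d_m$. Its base $QM$ is a natural quotient of $J^1\pi^{r,s}$, and the bundle of [MN] is its pullback.
2. Every model, of any rank and any jet order, has dimension at least $d_m$.
3. A model of dimension $d_m$ whose rank is that of the spinor module receives a natural, fibrewise bijective morphism from the model over $QM$. This morphism covers a local diffeomorphism.
4. If the Clifford multiplication is required to be by tangent vectors of $M$, the least possible dimension is $d_m+1$.

In coordinates, a point of $QM$ records only the numbers $g_{ab}$ and $\partial_ag_{bc}-\partial_bg_{ac}$, up to a common positive factor. For $m=3$ and $m=4$ the dimensions $24$ and $50$ of [MN] are replaced by the optimal values $13$ and $29$.

Section 2 contains the proof. We fix the definitions in Section 2.1 and construct $QM$ in Section 2.2. The lower bound is proved in Section 2.3 and the equality case in Section 2.4.

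Section 3 concerns the Cauchy problem. The second main theorem of [MN] includes a maximal Cauchy development for the Einstein-Dirac-Maxwell equation. When both spinor and Maxwell fields are present, its Cauchy-maximality is deduced there from a theorem of Ginoux and Müller [GM]. That theorem gives global solutions of massless Dirac-Maxwell systems on a fixed conformally extendible spacetime, for *small* data of total charge zero. We show that smallness cannot be removed from it.

**Main Theorem 2 (blow-up, cf. Theorems 3.4 and 3.5).** Consider the massless Dirac-Maxwell system on $m$-dimensional Minkowski space, either with charges $(1,1,-1)$ or with the neutral set of charges $(1,1,-1,-1)$.

1. For $m=4$ there is an explicit real-analytic solution on $\mathbb R^4\setminus\{0\}$ that lies in every Sobolev space on each slice $t\neq0$. Its spinor fields satisfy $|\psi_l(t,0)|=c_l|t|^{-3}$ with $c_l>0$. As $t\to0$, their $H^\epsilon$-norms diverge for every $\epsilon>0$, in every gauge.
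2. For every $m\ge4$ there are smooth, compactly supported initial values of total charge zero that satisfy the constraint and have no global smooth solution.

The metric is held fixed in this theorem. It therefore rules out proving Cauchy-maximality for all data by solving the matter equations on a given background. We do not decide whether developments of the system coupled to the Einstein equation are always Cauchy-maximal. Nor do we decide whether a single spinor field, or massive fields, can blow up.

The spinor bundle over $\mathrm S_{r,s}M$ and its partial connection go back to Bourguignon and Gauduchon [BG]. See [GMS] for a Lorentzian version and [AWW, AD] for applications. The work closest to Main Theorem 1, apart from [MN], is that of Ferreiro Pérez and Muñoz Masqué [FM]. In the Riemannian case they construct the universal Levi-Civita connection over $J^1\pi^{m,0}$, observe its invariance under constant rescaling, and prove its uniqueness over that fixed base. The new points here are the descent to $QM$ and the comparison with all other bases. Our lower bound uses the infinitesimal description of invariant connections due to Wang [Wa].

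For the Dirac-Maxwell equation in dimension $1+3$, global existence is known for small data [CC, GM, HIS]. For one spinor field, local well-posedness holds in $H^\epsilon$ for all $\epsilon>0$ [DFS], and in dimension $1+2$ large data are global [DS]. We know of no earlier example of blow-up from smooth data. Our construction starts from the magnetic field and zero mode of Loss and Yau [LY], viewed on $S^3$ as in [ES]. We add an electric potential for which further zero modes appear, and these produce exactly the current that Maxwell's equation requires. We then apply a conformal inversion. This last step imitates the pseudo-conformal blow-up of the critical Schrödinger equation, see [Me].

## 2. The smallest universal spinor bundle

### 2.1. Notation and basic definitions

Let $V=\mathbb R^m$, $m\ge3$, with the standard form $\eta$ of signature $(r,s)$. We split
$$\mathfrak{gl}(V)=\mathfrak{so}\oplus\mathrm{Sym}=\mathfrak{so}\oplus\mathbb R\,\mathrm{id}\oplus\mathrm{Sym}_0$$
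into $\eta$-skew and $\eta$-symmetric endomorphisms, and write $a^-$ for the skew part of $a$. Let $\mathrm{Spin}\subset\widetilde{\mathrm{GL}}{}^+_m$ be the preimage of the identity component of $\mathrm{SO}(\eta)$. It is connected. Let $\rho$ be its representation on a complex spinor module $\Sigma$, with an invariant non-degenerate Hermitian form.

Indefinite metrics are understood to be time-oriented, so that the Hermitian form on $\Sigma^gM$ is defined. This replaces $\mathrm S_{r,s}M$ by a double cover and changes no dimension.

Following [MN], a *generalized Dirac bundle* $(S,E)$ over a manifold consists of:

- a complex vector bundle $S$ with a non-degenerate Hermitian form and a metric connection;
- a real vector bundle $E$ with a metric of signature $(r,s)$ and a metric connection;
- a parallel Clifford multiplication $E\otimes S\to S$, with the same adjointness sign as on $\Sigma$.

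A *morphism* is a pair of fibrewise isometric bundle maps over a smooth map, compatible with the connections and the Clifford multiplications. It need not be surjective on the fibres of $S$.

**Definition 2.1 (model).** A *model* consists of the following data for every spin $m$-manifold $M$.

1. A fibre bundle $p:BM\to M$ and a generalized Dirac bundle $(S,E)$ over $BM$, both natural. That is, spin diffeomorphisms $f$ between open sets lift functorially to isomorphisms $f_*$. For some $k$, the lift over $x$ depends, smoothly, only on the $k$-jet of $f$ at $x$ and the spin lift of $d_xf$.
2. For every metric $g$, a section $\beta_g$ of $BM$ and a morphism $\iota_g:(\Sigma^gM,TM)\to(S,E)$ over $\beta_g$, such that $f_*\circ\iota_g=\iota_{f_*g}\circ f_*$.

The *dimension* of the model is the fibre dimension of $BM$, and its *rank* is the rank of $S$. The model is *tangential* if $E=p^*TM$, diffeomorphisms act on $E$ by their differentials, and $\iota_g$ is the canonical map on $TM$.

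Condition 1 is the usual notion of a natural bundle [KMS]. For ordinary natural bundles, finite order and smoothness are automatic [PT, ET]. The bundle of [MN] is a tangential model with $\beta_g=j^1g$.

### 2.2. Construction of the bundle

Let $CM\to M$ be the affine bundle whose sections are the torsion-free connections. Its fibre at $x$ is modelled on $S^2T_x^*M\otimes T_xM$. The Christoffel symbols of $g$ at $x$ and the first derivatives of $g$ at $x$ determine each other once $g_x$ is known. Hence
$$J^1\pi^{r,s}=\mathrm S_{r,s}M\times_MCM .$$
For a metric $g_x$ put
$$\mathcal K_{g_x}:=\{K\in S^2T_x^*M\otimes T_xM: K(v,\cdot)\text{ is $g_x$-symmetric for all }v\}.$$
These are the $K$ for which $g_x(K(u,v),w)$ is totally symmetric. So $\mathcal K_{g_x}\cong S^3T^*_xM$, and this subspace depends only on the conformal class of $g_x$.

**Definition 2.2.** Let $QM$ be the quotient of $J^1\pi^{r,s}$ by the relation
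$$(g_x,\Gamma)\sim(cg_x,\Gamma+K),\qquad c>0,\quad K\in\mathcal K_{g_x}.$$
Let $RM$ be the quotient obtained by allowing only $c=1$.

The space $QM$ is an affine bundle over the bundle of conformal classes. Since
$$\frac{m^2(m+1)}2-\frac{m(m+1)(m+2)}6=\frac{m(m^2-1)}3,$$
the fibre dimensions of $QM$ and $RM$ over $M$ are $d_m$ and $d_m+1$. Adding $K$ to $\Gamma$ adds the totally symmetric tensor $2K_{abc}$ to $\partial_ag_{bc}$. This gives the coordinate description in the introduction.

**Theorem 2.3.** There is a model over $QM$ and a tangential model over $RM$. Both have rank $\dim\Sigma$, and $\beta_g$ is the class of $j^1g$. Both pull back to the bundle of [MN].

**Proof.** Let $P:=\widetilde{\mathrm{GL}}{}^+M\times_MCM$. A spin frame $\tilde b$ over a frame $b$ determines the metric $g_b$ for which $b$ is orthonormal. The map $(\tilde b,\Gamma)\mapsto(g_b,\Gamma)$ makes $P$ a principal $\mathrm{Spin}$-bundle over $J^1\pi^{r,s}$. Evaluating the connection form of $\Gamma$ at $b$ defines a natural $\mathfrak{gl}(V)$-valued form on $P$. In coordinates it reads
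$$\omega=b^{-1}\big(db+\Gamma(dx,\cdot)\,b\big).$$
The splitting of $\mathfrak{gl}(V)$ is $\mathrm{Spin}$-invariant, so $\omega^-$ is a principal connection on $P$.

The relation $(\tilde b,\Gamma)\sim(c\tilde b,\Gamma+K)$, with $c>0$ and $K\in\mathcal K_{g_b}$, is $\mathrm{Spin}$-invariant. Its quotient $P_Q$ is a principal $\mathrm{Spin}$-bundle over $QM$ whose pullback is $P$.

Suppose that two smooth maps into $P$ are pointwise equivalent, through functions $c$ and $K$. Then their pullbacks of $\omega$ differ by
$$d\log c\cdot\mathrm{id}+b^{-1}K(dx,\cdot)\,b .$$
This form takes values in $\mathrm{Sym}$, so the two pullbacks of $\omega^-$ agree. Apply this to the identity of $P$ and to the projection $P\to P_Q$ followed by a local section. It follows that $\omega^-$ descends to a principal connection on $P_Q$.

Set $S:=P_Q\times_\rho\Sigma$ and $E:=P_Q\times_{\mathrm{Spin}}V$. The two metrics and the Clifford multiplication come from $\mathrm{Spin}$-invariant tensors, so they are defined and parallel. All of these objects are natural, of order two.

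For a metric $g$, the equivariant map $\mathrm{Spin}^gM\to P$, $\tilde b\mapsto(\tilde b,\nabla^g)$, pulls $\omega$ back to the Levi-Civita form. That form is $\mathfrak{so}$-valued, so it is also the pullback of $\omega^-$. Composing with $P\to P_Q$ and passing to associated bundles gives $\iota_g$, which is natural.

The construction over $RM$ is the same with $c=1$. There $[(\tilde b,\Gamma),v]\mapsto bv$ identifies $E$ with $p^*TM$.

Finally, on vectors that are vertical over $M$, the form $\omega^-$ equals $(b^{-1}db)^-$, which is the Bourguignon-Gauduchon connection. Along $\mathrm{Spin}^gM$ it is the Levi-Civita form. These two prescriptions define the connection of [MN]. $\square$

### 2.3. Minimality

Fix any model. We shall use it only on $M=V$, and only for the flat metric $\eta$. Put $o:=\beta_\eta(0)$ and identify $\Sigma$ with its image in $S_o$ under $\iota_\eta$.

The local flow of a vector field $X$ on $V$ lifts to $BV$ and to $S$. This gives a vector field $\hat X$ on $BV$ and a Lie derivative $L_X$ on sections of $S$. As for any natural bundle, both depend linearly on $X$ and preserve brackets. The difference
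$$\mu_X:=L_X-\nabla_{\hat X}$$
is a field of endomorphisms of $S$. It is skew-adjoint, because $L_X$ and $\nabla$ both preserve the Hermitian form. We write $\mu(X):=\mu_X(o)$.

Let $\mathfrak X_j$ be the polynomial vector fields that are homogeneous of degree $j$. We identify $\mathfrak X_1$ with $\mathfrak{gl}(V)$ via $a\mapsto ax$, and $\mathfrak X_2$ with $S^2V^*\otimes V$ via $K\mapsto\frac12K(x,x)$. Let $\mathcal E\in\mathfrak X_1$ be the Euler field. Put
$$\mathfrak X:=\bigoplus_{j\ge1}\mathfrak X_j,\qquad\mathfrak h:=\{X\in\mathfrak X:\hat X(o)=0\}.$$
Then $\mathfrak h$ is a subalgebra, and $\mathfrak X/\mathfrak h$ injects into the tangent space at $o$ of the fibre of $BV$. So the dimension of the model is at least $\dim\mathfrak X/\mathfrak h$.

**Lemma 2.4.** For $X\in\mathfrak h$ and every vector field $Y$,
$$\mu([X,Y])=[\mu(X),\mu(Y)].\tag{2.1}$$
Moreover $\mathfrak{so}\subset\mathfrak h$. For a Killing field $Y=v+ax$, the map $\mu(Y)$ preserves $\Sigma$ and acts there as $-\rho_*(a)$.

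**Proof.** Invariance of the connection means $[L_X,\nabla_Z]=\nabla_{[\hat X,Z]}$. Hence
$$\mu_{[X,Y]}=[L_X,\mu_Y]=[\mu_X,\mu_Y]+\nabla_{\hat X}\mu_Y .$$
The last term vanishes at $o$ if $X\in\mathfrak h$.

The flow of a Killing field $Y$ preserves $\eta$, so it commutes with $\beta_\eta$ and $\iota_\eta$. Thus $\hat Y\circ\beta_\eta=d\beta_\eta(Y)$, which gives $\mathfrak{so}\subset\mathfrak h$. It also follows that $\iota_\eta$ intertwines both the Lie derivatives and the covariant derivatives along $Y$. On flat spinor fields we have $L_Y=\partial_Y-\rho_*(a)$. $\square$

The subspace $\Sigma\subset S_o$ is non-degenerate. Let $\Pi$ be the orthogonal projection onto it, and put
$$\nu(X):=\Pi\,\mu(X)|_\Sigma\in\mathrm{End}\,\Sigma .$$

**Lemma 2.5.** There is $C\in\mathrm{End}\,\Sigma$, commuting with $\rho_*(\mathfrak{so})$, such that
$$\nu(ax)=-\rho_*(a^-)+(\operatorname{tr}a)\,C\qquad\text{for all }a\in\mathfrak{gl}(V).\tag{2.2}$$
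If $ax+\frac12K(x,x)\in\mathfrak h$, then $K\in\mathcal K_\eta$ and $(\operatorname{tr}K(v,\cdot))\,C=0$ for all $v\in V$.

**Proof.** For a Killing field $Y$, the skew-adjoint map $\mu(Y)$ preserves $\Sigma$, so it commutes with $\Pi$. Therefore (2.1) also holds for $\nu$, provided that $X$ or $Y$ is a Killing field.

Taking $X\in\mathfrak{so}$ shows that $\nu$ is $\mathfrak{so}$-equivariant. The module $\mathrm{Sym}_0\otimes\mathbb C$ is irreducible with highest weight $(2,0,\dots,0)$. The weights of $\Sigma$ have entries $\pm\frac12$, so those of $\mathrm{End}\,\Sigma$ have entries in $\{0,\pm1\}$. Thus $\nu$ vanishes on $\mathrm{Sym}_0$. This gives (2.2) with $C=\nu(\mathcal E)/m$.

Now take $X=ax+\frac12K(x,x)\in\mathfrak h$, and let $Y=v$ be a constant field. Since $\nu$ vanishes on constant fields, we get
$$0=\nu([v,X])=\nu\big(av+K(v,x)\big)=-\rho_*\big(K(v,\cdot)^-\big)+(\operatorname{tr}K(v,\cdot))\,C .$$
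So $\rho_*(K(v,\cdot)^-)$ commutes with $\rho_*(\mathfrak{so})$. For $m\ge3$, the map $\rho_*$ is faithful and $\mathfrak{so}$ has trivial centre. Hence $K(v,\cdot)^-=0$, and the second term vanishes as well. $\square$

**Theorem 2.6.** Every model has dimension at least $d_m$. Every tangential model has dimension at least $d_m+1$.

**Proof.** By Lemma 2.5, the space $\mathfrak h_2:=\mathfrak h\cap(\mathfrak X_1\oplus\mathfrak X_2)$ is an $\mathfrak{so}$-submodule of
$$\mathfrak{so}\oplus\mathbb R\mathcal E\oplus\mathrm{Sym}_0\oplus\mathcal K_\eta .$$
Here $\mathcal K_\eta$ is the sum of the irreducible modules of harmonic polynomials of degrees $1$ and $3$, while $\mathrm{Sym}_0$ is the one of degree $2$. Also, $(2,0,\dots,0)$ is not a weight of $\mathfrak{so}$. So $\mathrm{Sym}_0$ occurs exactly once in this sum. By complete reducibility, either $\mathrm{Sym}_0\subset\mathfrak h_2$ or
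$$\mathfrak h_2\subset\mathfrak{so}\oplus\mathbb R\mathcal E\oplus\mathcal K_\eta .\tag{2.3}$$

In the first case $\mathfrak{sl}(V)\subset\mathfrak h$. We have $[ax,a'x]=-[a,a']x$, so by (2.1) the map $a\mapsto-\mu(ax)$ is a representation of $\mathfrak{sl}(V)$ on $S_o$. Choose an element of $\mathfrak{so}\otimes\mathbb C$ with eigenvalues $1,-1,0,\dots,0$ on $V\otimes\mathbb C$. It is a coroot of $\mathfrak{sl}_m(\mathbb C)$, so it has integer eigenvalues on $S_o$. By Lemma 2.4 it has eigenvalues $\pm\frac12$ on $\Sigma$, a contradiction. (This step is the infinitesimal form of the non-existence argument in [MN].)

Hence (2.3) holds. Its right-hand side has codimension $d_m$ in $\mathfrak X_1\oplus\mathfrak X_2$, so $\dim\mathfrak X/\mathfrak h\ge d_m$.

In a tangential model, the flow of $ax+\frac12K(x,x)\in\mathfrak h$ acts on $E_o=(V,\eta)$ by $e^{ta}$, and it acts by isometries. Thus $a\in\mathfrak{so}$, and the summand $\mathbb R\mathcal E$ can be removed from (2.3). $\square$

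### 2.4. The case of equality

**Theorem 2.7.** Let a model over $BM$ have dimension $d_m$ and rank $\dim\Sigma$. Then there is a natural, fibrewise bijective morphism to it from the model over $QM$. The morphism covers a local diffeomorphism $QM\to BM$ and intertwines the maps $\iota_g$ for all flat $g$.

**Proof.** By the dimension assumption, equality holds in (2.3), and $\mathfrak h$ has codimension exactly $d_m$ in $\mathfrak X$. In particular $\mathcal E\in\mathfrak h$. Since $\operatorname{ad}\mathcal E$ acts on $\mathfrak X_j$ by $j-1$, the algebra $\mathfrak h$ is graded. Counting codimensions gives
$$\mathfrak h=\mathfrak{so}\oplus\mathbb R\mathcal E\oplus\mathcal K_\eta\oplus\bigoplus_{j\ge3}\mathfrak X_j .\tag{2.4}$$

By the rank assumption, $S_o=\Sigma$ and $\mu=\nu$. There are $K\in\mathcal K_\eta$ and $v\in V$ with $\operatorname{tr}K(v,\cdot)\ne0$, so Lemma 2.5 gives $C=0$. Thus $\mu(\mathcal E)=0$, and (2.1) shows that $\mu$ vanishes on $\mathfrak X_j$ for $j\ne1$. For every polynomial vector field we obtain
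$$\mu(X)=-\rho_*\big((d_0X)^-\big).\tag{2.5}$$
The analogous endomorphism $\mu^E(X)$ of $E_o=V$ is then determined by the identity $[\mu(X),v\,\cdot\,]=(\mu^E(X)v)\,\cdot\,$. All of this applies equally to the model over $QM$.

Choose $k\ge2$ at least as large as the order of the given model. Let $\mathcal G$ be the group of spin $k$-jets of diffeomorphisms of $V$ that fix $0$. It acts transitively on the fibre of $QV$ over $0$, by the existence of normal coordinates. The stabilizer $H$ of the class of $j^1_0\eta$ is the semidirect product of $\mathbb R_+\times\mathrm{Spin}$ with the group of jets $x+\frac12K(x,x)+\cdots$, $K\in\mathcal K_\eta$. So $H$ is connected, and its Lie algebra consists of the $k$-jets of (2.4). Therefore $H$ fixes $o$.

The infinitesimal action of $X\in\mathfrak h$ on $S_o$ and $E_o$ is given by $-\mu(X)$ and $-\mu^E(X)$. Hence $H$ acts on $\Sigma$ and $V$ in the same way in both models. The identity maps of $\Sigma$ and $V$ thus extend, by equivariance, to natural bundle maps over a natural map $QM\to BM$. They preserve the metrics and the Clifford multiplications. The map of bases is a local diffeomorphism, because the dimensions and the stabilizer algebras agree.

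The vectors $\hat X(o)$, for all polynomial $X$, span the tangent space at $o$, and $\nabla_{\hat X}=L_X-\mu_X$. By (2.5), the connections correspond at the base point, and by transitivity they correspond everywhere. The last assertion holds for $\eta$ by construction, and every flat metric is locally of the form $f_*\eta$. $\square$

## 3. The Dirac-Maxwell equation

### 3.1. Notation and basic definitions

On Minkowski space of signature $(-,+,\dots,+)$ we use coordinates $t=x^0$ and $x=(x^1,\dots,x^{m-1})$. Let $\alpha^0=1$, and let $\alpha^1,\dots,\alpha^{m-1}$ be the Dirac matrices, which are Hermitian and anticommute, with square $1$. The *massless Dirac-Maxwell system* with charges $q_l$ is
$$\alpha^\mu(\partial_\mu-iq_lA_\mu)\psi_l=0,\qquad\partial_\nu F^{\mu\nu}=\sum_lq_l\,\psi_l^\dagger\alpha^\mu\psi_l,\qquad F=dA .\tag{3.1}$$
We write $\mathbf A$ for the spatial part of $A$ and put $\mathbf E=\nabla A_0-\partial_t\mathbf A$. *Initial values* are tuples $(\psi_l,\mathbf A,\mathbf E)$ satisfying the constraint $\operatorname{div}\mathbf E=\sum q_l|\psi_l|^2$.

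Let $\sigma^0=1$ and let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices. We shall solve the following system in dimension four, for three $\mathbb C^2$-valued functions:
$$\sigma^\mu(\partial_\mu-iA_\mu)u_l=0,\qquad\partial_\nu F^{\mu\nu}=J^\mu:=u_1^\dagger\sigma^\mu u_1+u_2^\dagger\sigma^\mu u_2-u_3^\dagger\sigma^\mu u_3 .\tag{3.2}$$

**Lemma 3.1.** For every $m\ge4$, a solution of (3.2) gives a solution of (3.1) with charges $(1,1,-1)$ and $|\psi_l|=|u_l|$, independent of $x^4,\dots,x^{m-1}$. The fields $\psi_1,\psi_2$ take values in the $+1$-eigenspace of $-i\alpha^1\alpha^2\alpha^3$, and $\psi_3$ in the $-1$-eigenspace.

**Proof.** For $m=4$ we may take $\alpha^k=\operatorname{diag}(\sigma^k,-\sigma^k)$. Put
$$\psi_1=(u_1,0),\qquad\psi_2=(u_2,0),\qquad\psi_3=(0,\sigma^2\overline{u_3}).$$
We have $\sigma^2\overline{\sigma^k}\sigma^2=-\sigma^k$ for $k=1,2,3$. Hence $\psi_3$ solves the Dirac equation with charge $-1$, and $\psi_3^\dagger\alpha^\mu\psi_3=u_3^\dagger\sigma^\mu u_3$.

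For $m>4$, the matrices $\alpha^k$ with $k>3$ exchange the two eigenspaces, so both are non-zero. On them, $\alpha^1,\alpha^2,\alpha^3$ act as sums of copies of $\sigma^k$ and of $-\sigma^k$ respectively. Choose one copy in each eigenspace, use the same formulas, and put $A_k=0$ for $k>3$. The currents $\psi_l^\dagger\alpha^k\psi_l$ with $k>3$ vanish, since each $\psi_l$ lies in one eigenspace. $\square$

Replacing $\psi_3$ by two copies of $\psi_3/\sqrt2$ gives a solution, or initial values, for the neutral system $(1,1,-1,-1)$. So it suffices to treat three fields.

### 3.2. A static solution

For $x\in\mathbb R^3$ put $X=x\cdot\sigma$, $w=1+|x|^2$ and
$$U=w^{-1/2}(1+iX)\in\mathrm{SU}(2),\qquad\gamma=U^2=y_0+iy\cdot\sigma,\qquad y_0=\frac2w-1,\quad y=\frac{2x}w .$$
Define a positively oriented orthonormal frame $n_1,n_2,n_3$ by $n_k\cdot\sigma=U\sigma^kU^{-1}$. The forms $\theta^k=\frac2w\,n_k\cdot dx$ are dual to the fields $e_k=\frac w2\,n_k\cdot\nabla$.

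From $\gamma=2(1-iX)^{-1}-1$ we get $d\gamma=\frac{2i}wU\,dX\,U$, that is,
$$\gamma^{-1}d\gamma=i\sigma^k\theta^k .$$
Consequently $e_k\gamma^{-1}=-i\sigma^k\gamma^{-1}$ and $e_ky_0=-y_k$. The Maurer-Cartan equation gives $d\theta^3=2\theta^1\wedge\theta^2$. In Euclidean terms, the last two identities read
$$\nabla\frac1w=-\frac{y_kn_k}w,\qquad\operatorname{curl}\frac{n_3}w=\frac{4n_3}{w^2}.\tag{3.3}$$

Direct differentiation gives the Loss-Yau identity $-i\sigma\cdot\nabla(w^{-1}U)=3w^{-2}U$. So for any $\mathbb C^2$-valued function $\phi$,
$$-i\sigma\cdot\nabla(w^{-1}U\phi)=2w^{-2}U\Big(\tfrac32-i\sigma^ke_k\Big)\phi .\tag{3.4}$$

Let $\Lambda=\operatorname{diag}(2,-1)$ and $\phi_0=(1,0)^T$. Let $\phi_1,\phi_2$ be the two columns of $\Lambda\gamma^{-1}$. We regard
$$\varphi_1=\sqrt6\,(\phi_1-\phi_0),\qquad\varphi_2=\sqrt6\,\phi_2,\qquad\varphi_3=4\sqrt3\,\phi_0$$
as polynomial functions of $\gamma\in\mathrm{SU}(2)$.

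**Theorem 3.2.** The time-independent fields
$$u_l=w^{-1}U\varphi_l(\gamma),\qquad A=\frac6w\,dt-\frac32\,\theta^3$$
solve (3.2).

**Proof.** We have $A_0=6/w$ and $\mathbf A=-3n_3/w$. By (3.4), the function $w^{-1}U\phi$ solves the Dirac equation if and only if
$$\Big(\tfrac32-i\sigma^ke_k-3+\tfrac32\sigma^3\Big)\phi=-i\sigma^ke_k\phi+\operatorname{diag}(0,-3)\,\phi=0 .$$
This holds for $\phi_0$. Since $\Lambda=\frac12(1+3\sigma^3)$, we have
$$-i\sigma^ke_k(\Lambda\gamma^{-1})=-\sigma^k\Lambda\sigma^k\gamma^{-1}=\operatorname{diag}(0,-3)\,\gamma^{-1},$$
while $\operatorname{diag}(0,-3)\Lambda=\operatorname{diag}(0,3)$. So it also holds for $\phi_1$ and $\phi_2$.

Next we compute the current. From $\phi_1=(2y_0-2iy_3,\ iy_1-y_2)^T$ we obtain
$$\phi_1\phi_0^\dagger+\phi_0\phi_1^\dagger=2y_0(1+\sigma^3)-y_2\sigma^1+y_1\sigma^2 .$$
Also $\phi_1\phi_1^\dagger+\phi_2\phi_2^\dagger=\Lambda^2$, and $\Lambda^2-7\phi_0\phi_0^\dagger=-(1+2\sigma^3)$. Therefore
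$$\varphi_1\varphi_1^\dagger+\varphi_2\varphi_2^\dagger-\varphi_3\varphi_3^\dagger=-6\Big((1+2y_0)-y_2\sigma^1+y_1\sigma^2+2(1+y_0)\sigma^3\Big).$$
We have $|u_l|^2=w^{-2}|\varphi_l|^2$ and $u_l^\dagger(n_k\cdot\sigma)u_l=w^{-2}\varphi_l^\dagger\sigma^k\varphi_l$. Taking traces gives
$$J^0=-\frac{12}{w^2}(1+2y_0),\qquad\mathbf J=-\frac{12}{w^2}\Big(-y_2n_1+y_1n_2+2(1+y_0)n_3\Big).$$

It remains to compare these with the fields. Using $4/w=2(1+y_0)$, we find
$$\operatorname{div}\mathbf E=6\Delta\frac1w=\frac{12(w-4)}{w^3}=J^0 .$$
By (3.3), $\operatorname{curl}\mathbf A=-12n_3/w^2$, and
$$\operatorname{curl}\operatorname{curl}\mathbf A=-\frac{12}{w^2}\Big(\frac4w\,n_3-y_k\,n_k\times n_3\Big)=\mathbf J .$$
These are Maxwell's equations for static fields. $\square$

### 3.3. Inversion

We identify a vector $(v^\mu)\in\mathbb R^4$ with the Hermitian matrix $\sum v^\mu\sigma^\mu$. The point $(t,x)$ becomes $z=t+X$, with determinant $\tau:=t^2-|x|^2$. On $\{\tau\ne0\}$ define
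$$\Phi(z):=-z^{-1},\qquad\text{that is,}\qquad\Phi(t,x)=(-t/\tau,\ x/\tau).$$
The next lemma is a case of the well-known conformal invariance of the equation.

**Lemma 3.3.** If $(u_l,A)$ solves (3.2), then so does $(\tau^{-2}z\,(u_l\circ\Phi),\ \Phi^*A)$ on $\{\tau\neq0\}$.

**Proof.** Denote the new fields by $u_l'$ and $A'$. We have $d\Phi(v)=z^{-1}vz^{-1}$. So $\Phi$ is conformal, with $|\det d\Phi|=\tau^{-4}$. The map $d\Phi$ is symmetric for the trace form, which gives $\sigma^\mu\partial_\mu\Phi^\nu=z^{-1}\sigma^\nu z^{-1}$. Moreover
$$\sigma^\mu\partial_\mu(\tau^{-2}z)=4\tau^{-2}-4\tau^{-3}(t-X)(t+X)=0 .$$
Hence
$$\sigma^\mu(\partial_\mu-iA'_\mu)u'_l=\tau^{-2}z^{-1}\big(\sigma^\nu(\partial_\nu-iA_\nu)u_l\big)\circ\Phi=0 .$$

The vector $(u^\dagger\sigma^\mu u)$ corresponds to the matrix $2uu^\dagger$. So the new current is
$$\tau^{-4}z\,(J\circ\Phi)\,z=|\det d\Phi|\,(d\Phi)^{-1}(J\circ\Phi).$$
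This is the pullback of $J$ as a vector density. In dimension four, $\partial_\nu F^{\mu\nu}$ transforms in the same way under conformal maps, because the Hodge star on $2$-forms is conformally invariant. $\square$

The inverted static solution is at first undefined on the whole light cone. In fact it is singular only at the vertex.

**Theorem 3.4.** Put $W=\tau^2+|x|^2$ and $\gamma'=(\tau+iX)^2/W\in\mathrm{SU}(2)$. Then
$$u'_l=W^{-3/2}(t+X)(\tau+iX)\,\varphi_l(\gamma'),\qquad A'=\frac{6\,(t\,d\tau-\tau\,dt)}W+\frac{3i}4\operatorname{tr}\big(\sigma^3\gamma'^{-1}d\gamma'\big)$$
is a real-analytic solution of (3.2) on $\mathbb R^4\setminus\{0\}$. On each slice $t\ne0$, the fields $u_l'$, $A'$ and $dA'$ lie in every Sobolev space. Moreover
$$|u'_1(t,0)|=|u'_2(t,0)|=\sqrt6\,|t|^{-3},\qquad|u'_3(t,0)|=4\sqrt3\,|t|^{-3},\tag{3.5}$$
and for every $R>0$,
$$\lim_{t\to0}\int_{|x|<Rt^2}|u'_l(t,x)|^2\,dx=\int_{|\xi|<R}|u_l(\xi)|^2\,d\xi>0 .\tag{3.6}$$
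In any gauge, $\|u'_l(t)\|_{H^\epsilon}\to\infty$ as $t\to0$, for every $\epsilon>0$.

**Proof.** On $\{\tau\ne0\}$ we have $w\circ\Phi=W/\tau^2$, $\gamma\circ\Phi=\gamma'$ and
$$(w^{-1}U)\circ\Phi=\operatorname{sgn}(\tau)\,\tau^2\,W^{-3/2}(\tau+iX).$$
Also $\theta^3=\frac1{2i}\operatorname{tr}(\sigma^3\gamma^{-1}d\gamma)$. So the displayed fields are those given by Theorem 3.2 and Lemma 3.3, up to the locally constant factor $\operatorname{sgn}\tau$ in the spinors. They therefore solve (3.2) on $\{\tau\ne0\}$.

The function $W$ vanishes only at the origin. Hence the fields are analytic on $\mathbb R^4\setminus\{0\}$, and they solve (3.2) there by continuity.

For fixed $t$ and $|x|\to\infty$ we have $W\sim|x|^4$ and $d\gamma'=O(|x|^{-2})$. Thus $u'_l=O(|x|^{-3})$ and $A'=O(|x|^{-2})$, and all derivatives decay at least as fast. This proves the Sobolev regularity. At $x=0$ we have $u_l'=t^{-3}\varphi_l(1)$, which gives (3.5).

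For $t^2|\xi|^2<1$, the formula of Lemma 3.3 gives
$$t^3u'_l(t,t^2\xi)=\frac{1+t\,\xi\cdot\sigma}{(1-t^2|\xi|^2)^2}\;u_l\Big(\frac{\xi}{1-t^2|\xi|^2}\Big).$$
As $t\to0$, this converges to $u_l(\xi)$ locally uniformly, which proves (3.6). By Hölder's inequality, $\|u_l'(t)\|_{L^p}\ge c\,|t|^{-3+6/p}$ for $p>2$ and small $t$. This bound is gauge invariant, and $H^\epsilon(\mathbb R^3)$ embeds into $L^p$ for some $p>2$. $\square$

Together with Lemma 3.1, this proves the first part of Main Theorem 2.

### 3.4. Breakdown of the Cauchy development

**Theorem 3.5.** Let $m\ge4$. There are smooth, compactly supported initial values at $t=-1$ for (3.1), with charges $(1,1,-1)$ and total charge zero, that admit no smooth solution on $[-1,0]\times\mathbb R^{m-1}$.

**Proof.** Let $(\psi_l,\mathbf A,\mathbf E)$ be the values at $t=-1$ of the solution given by Theorem 3.4 and Lemma 3.1. Choose a real $\chi\in C_c^\infty(\mathbb R^{m-1})$ with $\chi=1$ on $\{|x|\le2\}$. After multiplying the data by $\chi$, the error in the constraint is
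$$f:=\operatorname{div}(\chi\mathbf E)-\chi^2\sum q_l|\psi_l|^2 .$$
It has compact support in $\{|x|\ge2\}$.

Choose a real $\zeta\in C_c^\infty(\{|x|>1\})$ with $\zeta=1$ on $\operatorname{supp}f$. Let $a_\pm$ be constant unit spinors in the $\pm1$-eigenspaces of $-i\alpha^1\alpha^2\alpha^3$. Consider the data
$$\chi\psi_1+\Big(\zeta+\frac f4\Big)a_-,\qquad\chi\psi_2,\qquad\chi\psi_3+\Big(\zeta-\frac f4\Big)a_+,\qquad\chi\mathbf A,\qquad\chi\mathbf E .$$
By Lemma 3.1, each added term is orthogonal to the spinor it is added to. So the charge density increases by $(\zeta+f/4)^2-(\zeta-f/4)^2=f$, and the constraint holds. The total charge is the integral of $\operatorname{div}(\chi\mathbf E)$, which is zero. On $\{|x|\le1\}$ the data are unchanged.

Suppose that these data have a smooth solution up to $t=0$. Bring both this solution and the explicit one into the gauge $A_0=0$ on $-1\le t<0$, by gauge transformations that are trivial at $t=-1$. In this gauge, (3.1) implies
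$$\partial_t\psi_l+\alpha^k(\partial_k-iq_lA_k)\psi_l=0,\qquad\partial_tA_k=-E_k,$$
$$\partial_tE_k=\partial_jF_{kj}-\sum_lq_l\psi_l^\dagger\alpha^k\psi_l,\qquad\partial_tF_{kj}=\partial_jE_k-\partial_kE_j .$$
This is a semilinear symmetric hyperbolic system with propagation speed at most one. Apply the energy estimate and Gronwall's inequality to the difference of the two solutions, on each truncated cone $\{|x|\le-t,\ -1\le t\le-\delta\}$ with $\delta>0$. The two solutions agree on all of these cones.

By (3.5), the supposed solution then satisfies $|\psi_1(t,0)|=\sqrt6\,|t|^{-3}$ for $-1\le t<0$. This contradicts its continuity at the origin. $\square$
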